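\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\W}{\mathrm W}
\newcommand{\Wc}{\tilde{\mathrm W}}
\newcommand{\Bl}{Bl}
\newcommand{\Dbc}{\mathrm D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\xto}{\xrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{hypo}[thm]{Hypothesis}
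\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[The connecting homomorphism for Witt groups]{A direct computation of the connecting homomorphism for Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19G12, 11E81}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balmer and Calm\`es which computes the connecting homomorphism for Witt groups on the exceptional fiber of a blow-up. Once forms are written as bilinear pairings, it comes down to the identity $a\cdot1=a$ in the structure sheaf of that fiber. The proof covers singular schemes, where it removes one hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The localization sequence is the main tool for computing the Witt groups of a scheme from those of its pieces. Its connecting homomorphism~$\partial$ is defined in~\cite{Bal00} by a cone construction, which is hard to evaluate in practice. Balmer and Calm\`es~\cite{BC09} found a geometric situation in which $\partial$ is either zero or a composition of pull-backs and push-forwards. Their theorem underlies the computation of the Witt groups of Grassmannians~\cite{BC12} and of spinor varieties~\cite{HMX}. Our aim is to simplify its proof. The situation is the following.

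\begin{setup}\label{setup}
All schemes are separated and noetherian over $\bbZ[\frac12]$. Let $\iota:Z\hookrightarrow X$ be a regular closed immersion of connected schemes, of codimension $c\geq2$. Write $\Bl$ for the blow-up of $X$ along $Z$ and $E$ for the exceptional fiber, and identify $U=X-Z$ with $\Bl-E$. The morphisms are named as follows:
\[
\xymatrix{
Z\ar[r]^-{\iota} & X & U\ar[l]_-{\upsilon}\ar[ld]^-{\tilde\upsilon}\\
E\ar[r]_-{\tilde\iota}\ar[u]^-{\tilde\pi} & \Bl\ar[u]^-{\pi}
}
\]
The line bundles $\cO(nE)$ are trivialized over $U$ by the canonical section of $\cO(E)$.
\end{setup}

\begin{hypo}\label{hypo}
We are given a morphism $\tilde\alpha:\Bl\to Y$ whose restriction $\alpha:U\to Y$ is, Zariski-locally on $Y$, the projection from an affine space $\bbA^r_Y$.
\end{hypo}

Suppose that $X$, $Y$ and $Z$ are regular. By homotopy invariance, $\alpha^*$ is bijective on Picard groups and on Witt groups (see~\cite{Gil03}). Given a line bundle $L$ on $X$, fix a line bundle $L_Y$ on $Y$ and an isomorphism $\alpha^*L_Y\cong L|_U$. As we shall see, $\tilde\alpha^*L_Y\cong\pi^*L\otimes\cO(\lambda(L)E)$ for a unique integer $\lambda(L)$.

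\begin{thm}[Balmer--Calm\`es {\cite[Thm.~1.4]{BC09}}]\label{reg_thm}
Assume Setup~\ref{setup} and Hypothesis~\ref{hypo}, with $X$, $Y$ and $Z$ regular, and let $L$ be a line bundle on~$X$.
\begin{enumerate}
\item[(A)] If $\lambda(L)\equiv c-1 \bmod 2$, then $\pi_*\tilde\alpha^*(\alpha^*)\inv$ is a section of $\upsilon^*$. Thus $\partial=0$, and there are split exact sequences
\[0\to\W^i_Z(X,L)\to\W^i(X,L)\to\W^i(U,L|_U)\to0.\]
\item[(B)] If $\lambda(L)\equiv c\bmod 2$, then $\partial:\W^i(U,L|_U)\to\W^{i+1}_Z(X,L)$ is given by
\[\partial=\iota_*\,\tilde\pi_*\,\tilde\iota^*\,\tilde\alpha^*\,(\alpha^*)\inv.\]
\end{enumerate}
\end{thm}

We also prove the version for singular schemes, \cite[Thm.~5.1]{BC09}, and we do so without its hypothesis~(d) on Picard groups. This is Main Theorem~\ref{main_thm} below.

The difficulty lies in Case~(B). In~\cite{BC09}, a twisted form on $\Bl$ is multiplied by the equation of~$E$, and the symmetric cone of the resulting degenerate form is computed in three steps. One uses the theory of products of degenerate forms~\cite{Bal05}. One identifies a Koszul form with a push-forward of the unit form in locally free Witt theory. Then one applies a projection formula mixing locally free and coherent Witt groups. The last two steps require adapting arguments of~\cite{CH11}; see \cite[Rem.~4.3]{BC09}. Separately, the twists are controlled by computing $\Pic(\Bl)$ and the canonical bundle of $\pi$ from the structure of the derived category of a blow-up. More recently, Huang and Xie~\cite{HX} lifted the regular case, for flat~$\tilde\alpha$, to Hermitian $K$-theory spectra, for which they develop push-forwards by means of residue complexes. We only deal with Witt groups.

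We keep from~\cite{BC09} the idea of multiplying by the equation of~$E$, but we do not compute the cone. A symmetric space is a symmetric cone as soon as it satisfies a single bilinear identity (Lemma~\ref{cone_lem}). For the restriction of a form to $E$, this identity is the unit axiom of the ring~$\cO_E$, and it visibly survives push-forward to~$X$. None of the three steps above is needed. The twists are handled by counting poles along~$E$ (Lemma~\ref{pole_lem}). From Witt theory, the argument takes only the constructions of the maps that occur in the statement.

The bilinear identity has a classical model. It is the relation between the coboundary and the cup product on a manifold with boundary, which is also at the root of Ranicki's algebraic Poincar\'e pairs~\cite{Ran}. The view of a divisor as such a boundary appears in Calaque's work on anticanonical divisors~\cite{Cal}.

\begin{exa}
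The guiding example of~\cite{BC09} is $X=\Gr_d(n)$, $Z=\Gr_d(n-1)$ and $Y=\Gr_{d-1}(n-1)$, with $2\leq d<n$. Here $c=d$, and the fiber of $\tilde\pi$ over a subspace $V_d$ is the space of hyperplanes $V_{d-1}\subset V_d$. The line bundle $\det V_{d-1}$ has degree $-1$ on this fiber. Hence $L=(\det V_d)^{\otimes\ell}$ has $\lambda(L)=\ell$, and Case~(B) occurs when $\ell\equiv d\bmod2$.
\end{exa}

Section~\ref{reg_sec} specifies the identifications of twists implicit in Theorem~\ref{reg_thm}. Section~\ref{sing_sec} recalls the definitions over singular schemes and states the Main Lemma, which is proved in Section~\ref{arg_sec}. Both theorems are deduced in Section~\ref{main_sec}. Appendix~\ref{app} contains the count of poles.

\section{The regular case}\label{reg_sec}

In this section $X$, $Y$ and $Z$ are regular, hence so is $\Bl$ \cite[Thm.~8.1.19]{Liu}. Each morphism $f$ among $\pi$, $\tilde\pi$, $\iota$ has a relative canonical line bundle $\omega_f$, with $f^!L\cong\omega_f\otimes f^*L[r]$ for $r=0$, $c-1$, $-c$ respectively. The push-forward of~\cite{CH11} maps $\W^{i+r}(-,\omega_f\otimes f^*L)$ to $\W^i(-,L)$.

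The fibers of $\tilde\pi$ are projective spaces $\bbP^{c-1}$. For a line bundle $N$ on $E$ or on~$\Bl$, let $\deg N$ be its degree on these fibers. For instance, $\deg\cO(E)=-1$ and $\deg\omega_{\tilde\pi}=-c$. Put $M=\tilde\alpha^*L_Y$. Lemma~\ref{pole_lem}, applied to $M\otimes\pi^*L^\vee$, shows that the integer $\lambda(L)$ of the introduction exists and equals $-\deg M$.

\begin{prop}\label{twist_prop}
Let $n=\lambda(L)-c+1$. There are isomorphisms
\begin{align}
M&\cong\cO(nE)\otimes\omega_\pi\otimes\pi^*L,\label{tw1}\\
\big(\cO(E)\otimes\omega_\pi\otimes\pi^*L\big)|_E&\cong\omega_{\tilde\pi}\otimes\tilde\pi^*(\omega_\iota\otimes L|_Z).\label{tw2}
\end{align}
The first is the unique extension of $\alpha^*L_Y\cong L|_U$. The second is the adjunction formula, that is, the isomorphism $\theta$ of Remark~\ref{theta_rem} for $K=\pi^!L$.
\end{prop}

\begin{proof}
Since $\tilde\iota^!\pi^!=\tilde\pi^!\iota^!$, the isomorphism $\theta$ takes the form~\eqref{tw2}. Comparing degrees gives $\deg\omega_\pi=1-c$. So $M\otimes(\omega_\pi\otimes\pi^*L)^\vee$ has degree $-n$. It is trivialized over~$U$, and Lemma~\ref{pole_lem} gives~\eqref{tw1}.
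\end{proof}

\begin{rem}\label{meaning_rem}
Twists matter only modulo squares. If $n$ is even, \eqref{tw1} therefore makes $\pi_*$ available on $\W^i(\Bl,M)$. If $n$ is odd, \eqref{tw1} and~\eqref{tw2} give
\[
\W^i(\Bl,M)\xto{\ \tilde\iota^*\ }\W^i(E,M|_E)\xto{\ \tilde\pi_*\ }\W^{i+1-c}(Z,\omega_\iota\otimes L|_Z)\xto{\ \iota_*\ }\W^{i+1}_Z(X,L).
\]
These are the maps meant in Theorem~\ref{reg_thm}. The last one is bijective by d\'evissage, so Case~(B) can also be written $(\iota_*)\inv\partial=\tilde\pi_*\tilde\iota^*\tilde\alpha^*(\alpha^*)\inv$, as in \cite[Main Thm.~2.6]{BC09}.
\end{rem}

\section{The singular case}\label{sing_sec}

We now drop regularity. From here on $\otimes$, $f^*$ and $f_*$ denote derived functors, and $A[1]\otimes B$ is identified with $(A\otimes B)[1]$ without sign.

\begin{rem}[Forms]\label{forms_rem}
Let $K$ be a dualizing complex on $X$, meaning that $\#=\RHom(-,K)$ is a duality on $\Dbc(X)$. A pairing $\beta:A\otimes B\to K$ of objects of $\Dbc(X)$ is \emph{perfect} if its adjoint $A\to B^\#$ is invertible, or equivalently if $B\to A^\#$ is. A \emph{form} is a symmetric pairing $b:P\otimes P\to K$, and a \emph{space} is a perfect form. The coherent Witt group $\Wc^i(X,K)$ is the Witt group of spaces with values in $K[i]$. For $\Wc^i_Z(X,K)$ one uses complexes supported on~$Z$. If $X$ is regular and $K$ is a line bundle, these are the usual Witt groups. For a line bundle $N$, the rule $P\mapsto N\otimes P$ gives the square-periodicity $\Wc^i(X,K)\cong\Wc^i(X,N^{\otimes2}\otimes K)$.
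\end{rem}

\begin{rem}[Functoriality]\label{push_rem}
We recall the constructions of \cite[\S\S\,3--5]{CH11} and~\cite{CH09}, in bilinear notation. Let $f:X'\to X$ be a morphism. The pull-back of a form $b$ is $f^*b:f^*P\otimes f^*P\to f^*K$. This defines $f^*$ on Witt groups if $f^*K$ is dualizing and either $f$ has finite Tor-dimension or both schemes are regular.

If $f$ is proper, then $f^!K$ is dualizing, and a pairing $\beta:A\otimes B\to f^!K$ has the push-forward
\[
f_*\beta:\quad f_*A\otimes f_*B\longrightarrow f_*(A\otimes B)\longrightarrow f_*f^!K\longrightarrow K.
\]
The three arrows are the natural product, the image of $\beta$, and the trace. This construction induces $f_*$ on Witt groups and has the following standard properties.
\begin{enumerate}
\item[(P1)] It is natural in $A$ and $B$, and commutes with transposition and shift.
\item[(P2)] It preserves perfect pairings (Grothendieck duality).
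\item[(P3)] It is compatible with composition: $(gf)_*\beta=g_*f_*\beta$.
\item[(P4)] If $f$ is an isomorphism over an open $U\subset X$, then the trace identifies $(f^!K)|_U$ with $K|_U$, and $(f_*\beta)|_U=\beta|_U$.
\end{enumerate}
\end{rem}

\begin{rem}[The connecting homomorphism]\label{bord_rem}
We recall the definition of $\partial$ from~\cite{Bal00}; see also \cite[Def.~2.3]{Bal05}. Let $\varpi:\id\to\#\#$ be the biduality. The duality with values in $K[1]$ is $A^*=A^\#[1]$, with biduality $-\varpi$. Let $\psi$ be a form on $Q$ which is perfect over~$U$, with adjoint $\hat\psi:Q\to Q^\#$. A \emph{symmetric cone} of $\psi$ is a space $\chi:C\otimes C\to K[1]$ whose adjoint $\hat\chi$ fits in a commutative diagram
\begin{equation}\label{cone_eq}
\vcenter{\xymatrix@C=3.2em{
Q\ar[r]^-{\hat\psi}\ar[d]_-{\varpi_Q} & Q^\#\ar[r]^-{u}\ar@{=}[d] & C\ar[r]^-{v}\ar[d]^-{\hat\chi} & Q[1]\ar[d]^-{\varpi_Q[1]}\\
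Q^{\#\#}\ar[r]_-{\hat\psi^\#} & Q^\#\ar[r]_-{-v^*} & C^*\ar[r]_-{u^*} & Q^{\#\#}[1]
}}
\end{equation}
with exact top row. The homomorphism $\partial:\Wc^0(U,K|_U)\to\Wc^1_Z(X,K)$ sends $[\psi|_U]$ to $[\chi]$, for any symmetric cone $\chi$ of~$\psi$. In degree $i$, replace $K$ by $K[i]$.
\end{rem}

\begin{rem}[The adjunction formula]\label{theta_rem}
Let $I=\cO(-E)$ be the ideal of $E$, and regard $\cO_E$ as a sheaf on~$\Bl$. There is an exact triangle
\begin{equation}\label{tri_eq}
I\xto{\ \sigma\ }\cO_{\Bl}\xto{\ e\ }\cO_E\xto{\ d\ }I[1],
\end{equation}
where $\sigma$ is the inclusion and $e$ is the unit of the algebra $\cO_E$. We have $\tilde\iota_*\tilde\iota^*=\cO_E\otimes-$. So, for a dualizing complex $K$ on $\Bl$, the morphism
\[d\otimes1:\ \cO_E\otimes\cO(E)\otimes K\longrightarrow I[1]\otimes\cO(E)\otimes K=K[1]\]
has an adjoint
\[\theta=\theta_K:\ \tilde\iota^*(\cO(E)\otimes K)\longrightarrow\tilde\iota^!K[1].\]
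This is the fundamental local isomorphism \cite[III.7]{RD}. It comes from computing $\tilde\iota_*\tilde\iota^!K=\RHom(\cO_E,K)$ with the resolution $I\to\cO_{\Bl}$ of~$\cO_E$.
\end{rem}

The following statement is \cite[Main Lemma~3.5]{BC09}. It does not involve Hypothesis~\ref{hypo}.

\begin{mainlem}\label{main_lem}
In Setup~\ref{setup}, let $K_X$ be a dualizing complex on $X$ and put $K_{\Bl}=\pi^!K_X$.
\begin{enumerate}
\item[(A)] If $w\in\Wc^i(\Bl,K_{\Bl})$, then $\tilde\upsilon^*w=\upsilon^*\pi_*w$. In particular $\partial\,\tilde\upsilon^*w=0$.
\item[(B)] If $w\in\Wc^i(\Bl,\cO(E)\otimes K_{\Bl})$, then
\[\partial\,\tilde\upsilon^*w=\iota_*\,\tilde\pi_*\,\tilde\iota^*w\qquad\text{in }\Wc^{i+1}_Z(X,K_X).\]
Here $\theta$ and the equality $\tilde\iota^!\pi^!=\tilde\pi^!\iota^!$ are used to view $\tilde\iota^*w$ in $\Wc^{i+1}(E,\tilde\pi^!\iota^!K_X)$.
\end{enumerate}
\end{mainlem}

\begin{rem}[Signs]
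Any formula like (B) presupposes a normalization of the adjunction formula, since changing its sign changes the sign of the right-hand side. Ours is fixed by~$d$, and in degree $i$ we use $\theta_{K[i]}$. If $\partial$ is instead defined through the $i$-th shifted duality, as in~\cite{Bal00}, it acquires a factor $(-1)^i$. But $\theta_{K[i]}=(-1)^i\theta_K[i]$, because $d$ has degree one. So (B) also holds for that $\partial$, with the single isomorphism $\theta_K$ in all degrees.
\end{rem}

\section{The main argument}\label{arg_sec}

Only one square of~\eqref{cone_eq} needs checking, and it can be written without duals.

\begin{lem}\label{cone_lem}
Let $K$ be a dualizing complex on $X$ and let
\[Q\xto{\ s\ }P\xto{\ u\ }C\xto{\ v\ }Q[1]\]
be an exact triangle in $\Dbc(X)$, with $C$ supported on~$Z$. Let $\beta:Q\otimes P\to K$ be a perfect pairing such that $\psi=\beta\circ(1\otimes s)$ is symmetric. Let $\chi:C\otimes C\to K[1]$ be a space such that
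\begin{equation}\label{key_eq}
\chi\circ(1\otimes u)=\beta[1]\circ(v\otimes1)\qquad\text{as morphisms }C\otimes P\to K[1].
\end{equation}
Then $\partial[\psi|_U]=[\chi]$.
\end{lem}

\begin{proof}
Identify $P$ with $Q^\#$ by means of $\beta$. Then $s$ becomes $\hat\psi$, which is invertible over~$U$, and the adjoint $Q\to P^\#$ of $\beta$ becomes $\varpi_Q$. In~\eqref{cone_eq}, the left square expresses the symmetry of~$\psi$. The right square, $u^*\hat\chi=\varpi_Q[1]\,v$, is the adjoint of~\eqref{key_eq}. The middle square is the dual of the right one: the symmetry of $\chi$ reads $\hat\chi=-\hat\chi^*\varpi_C$, so
\[
\hat\chi\,u=-\hat\chi^*\,u^{**}\,\varpi_{Q^\#}=-(u^*\hat\chi)^*\,\varpi_{Q^\#}=-v^*\,(\varpi_Q)^\#\,\varpi_{Q^\#}=-v^*.
\]
Thus $\chi$ is a symmetric cone of $\psi$.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main_lem}]
Case (A) is (P4), together with $\partial\upsilon^*=0$. For Case~(B), replace $K_X$ by $K_X[i]$ so that $i=0$, and represent $w$ by a space
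\[b:P\otimes P\to\cO(E)\otimes K_{\Bl}.\]
Tensoring~\eqref{tri_eq} with $P$ gives an exact triangle in $\Dbc(\Bl)$,
\begin{equation}\label{triP_eq}
I\otimes P\xto{\ s=\sigma\otimes1\ }P\xto{\ u=e\otimes1\ }\cO_E\otimes P\xto{\ v=d\otimes1\ }(I\otimes P)[1].
\end{equation}
Let $m$ be induced by the multiplication of $\cO_E$, and define two pairings:
\begin{align*}
\beta&:\ (I\otimes P)\otimes P\xto{\ 1\otimes b\ }I\otimes\cO(E)\otimes K_{\Bl}=K_{\Bl},\\
\chi&:\ (\cO_E\otimes P)\otimes(\cO_E\otimes P)\xto{\ m\ }\cO_E\otimes P\otimes P\xto{\ d\otimes b\ }K_{\Bl}[1].
\end{align*}

The pairing $\beta$ is perfect, because $b$ is perfect and $I$ is invertible. The pairing $\psi=\beta\circ(1\otimes s)$ is the tensor product of $b$ with the multiplication $I\otimes I\to I$. Hence it is symmetric, and $\psi|_U=b|_U$.

Next, $\chi$ is the push-forward along $\tilde\iota$ of the space $\theta\circ\tilde\iota^*b$. To see this, represent $P$ by a K-flat complex. Then $\tilde\iota_*\tilde\iota^*P$ is the termwise tensor product $\cO_E\otimes P$, and the natural product of Remark~\ref{push_rem} is
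\[(a\otimes x)\otimes(a'\otimes y)\mapsto aa'\otimes x\otimes y,\]
which is $m$. It is followed by $\tilde\iota_*\tilde\iota^*b=1\otimes b$, and then by $\tilde\iota_*\theta$ and the trace. The last two compose to $d\otimes1$ by the definition of~$\theta$.

Now $a\cdot1=a$ in $\cO_E$, so $m\circ(1\otimes u)$ is the identity of $\cO_E\otimes P\otimes P$. Therefore
\[
\chi\circ(1\otimes u)\ =\ d\otimes b\ =\ \beta[1]\circ(v\otimes1),
\]
which is~\eqref{key_eq}.

Apply $\pi_*$ to the triangle~\eqref{triP_eq} and to the pairings $\beta$ and~$\chi$. The third term of the new triangle is supported on~$Z$. By (P1) and (P2), the hypotheses of Lemma~\ref{cone_lem} hold on~$X$, and we get $\partial[(\pi_*\psi)|_U]=[\pi_*\chi]$. On the left, $(\pi_*\psi)|_U=b|_U$ by (P4). On the right, (P3) and $\pi\tilde\iota=\iota\tilde\pi$ give
\[\pi_*\chi=\pi_*\tilde\iota_*(\theta\circ\tilde\iota^*b)=\iota_*\tilde\pi_*(\theta\circ\tilde\iota^*b).\qedhere\]
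\end{proof}

\section{The Main Theorem in the singular case}\label{main_sec}

\begin{mainthm}\label{main_thm}
Assume Setup~\ref{setup} and Hypothesis~\ref{hypo}. Let $K_X$ be a dualizing complex on $X$ and put $K_U=K_X|_U$. Suppose that:
\begin{enumerate}
\item[(a)] $K_Y$ is a dualizing complex on $Y$, with an identification $\alpha^*K_Y=K_U$;
\item[(b)] $\alpha^*:\Wc^*(Y,K_Y)\to\Wc^*(U,K_U)$ is bijective;
\item[(c)] $\tilde\alpha$ has finite Tor-dimension and $\tilde\alpha^*K_Y$ is dualizing.
\end{enumerate}
Then, for a unique integer $n$, the identification in \textup{(a)} extends to an isomorphism $\tilde\alpha^*K_Y\cong\cO(nE)\otimes\pi^!K_X$, and the extension is unique. Moreover:
\begin{enumerate}
\item[(A)] If $n$ is even, then $\pi_*\tilde\alpha^*(\alpha^*)\inv$ is a section of $\upsilon^*:\Wc^*(X,K_X)\to\Wc^*(U,K_U)$.
\item[(B)] If $n$ is odd, then $\partial:\Wc^*(U,K_U)\to\Wc^{*+1}_Z(X,K_X)$ equals $\iota_*\tilde\pi_*\tilde\iota^*\tilde\alpha^*(\alpha^*)\inv$.
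\end{enumerate}
\end{mainthm}

\begin{proof}
The first assertion is Proposition~\ref{dual_prop}. Write $n=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. Given $x\in\Wc^i(U,K_U)$, let $w$ be the image of $\tilde\alpha^*(\alpha^*)\inv x$ under
\[
\Wc^i(\Bl,\tilde\alpha^*K_Y)\cong\Wc^i(\Bl,\cO(nE)\otimes\pi^!K_X)\cong\Wc^i(\Bl,\cO(\varepsilon E)\otimes\pi^!K_X),
\]
where the second isomorphism is the square-periodicity $P\mapsto\cO(-kE)\otimes P$. Both isomorphisms are the identity over~$U$, so $\tilde\upsilon^*w=\alpha^*(\alpha^*)\inv x=x$. Main Lemma~\ref{main_lem} now gives $x=\upsilon^*\pi_*w$ if $\varepsilon=0$, and $\partial x=\iota_*\tilde\pi_*\tilde\iota^*w$ if $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg_thm}]
Take $K_X=L$ and $K_Y=L_Y$. Conditions (a) and (b) hold by homotopy invariance. Condition (c) served only to make $\tilde\alpha^*K_Y$ dualizing and to define $\tilde\alpha^*$, and both are automatic for regular schemes. By Proposition~\ref{twist_prop}, we have $n=\lambda(L)-c+1$. Square-periodicity commutes with $\tilde\iota^*$, so the maps in Main Theorem~\ref{main_thm} are those of Remark~\ref{meaning_rem}. The two parities of $n$ give (A) and~(B).
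\end{proof}

\appendix
\section{Line bundles on the blow-up}\label{app}

We work in Setup~\ref{setup}, with no regularity assumption on the schemes. As $\iota$ is a regular immersion, $\tilde\pi$ is a $\bbP^{c-1}$-bundle and $\cO(E)|_E=\cO_E(-1)$. The degree of a line bundle on the fibers of $\tilde\pi$ is locally constant on~$Z$, hence constant. The next proof is the usual argument for $\pi_*\cO(kE)=\cO_X$ ($k\geq0$), applied to a trivialization and to its inverse.

\begin{lem}\label{pole_lem}
Let $N$ be a line bundle of degree $-n$ on $\Bl$. Every trivialization $t$ of $N|_U$ extends uniquely to an isomorphism $\cO(nE)\to N$.
\end{lem}

\begin{proof}
Since $E$ is a Cartier divisor, a section of a line bundle on $\Bl$ is determined by its restriction to~$U$. This gives uniqueness.

For existence, twist by $\cO(-nE)$ to assume $n=0$. The section $t$ extends to a section of $N(kE)$ for some $k\geq0$ \cite[II.5.14]{Har}. Suppose $k>0$. Then $N(kE)|_E$ has negative degree, so it has no nonzero section on any fiber $\bbP^{c-1}$, as $c\geq2$. By base change \cite[III.12.11]{Har} and Nakayama's lemma, it has no nonzero section on~$E$. So our section vanishes on $E$ and comes from $N((k-1)E)$. By descending induction, $t$ extends to a section of~$N$.

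For the same reason, $t\inv$ extends to a section of $N^\vee$. The product of the two extensions is $1$ on~$U$, hence on~$\Bl$.
\end{proof}

\begin{prop}\label{dual_prop}
Let $K$ and $K'$ be dualizing complexes on $\Bl$. Every isomorphism $K|_U\to K'|_U$ extends to an isomorphism $\cO(nE)\otimes K\to K'$, for a unique $n$ and in a unique way.
\end{prop}

\begin{proof}
We use the uniqueness of dualizing complexes \cite[Prop.~3.6 and Lemma~3.9]{Nee}: we have $\RHom(K,K)=\cO_{\Bl}$, and $K'\cong N\otimes K$, where $N$ is locally a shifted line bundle. So over any open subset, isomorphisms $\cO(nE)\otimes K\to K'$ correspond to isomorphisms $\cO(nE)\to N$. In particular we are given a trivialization of $N|_U$. Since $U$ is dense, $N$ is a line bundle in degree zero. Necessarily $n=-\deg N$, and Lemma~\ref{pole_lem} concludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal00}
P.~Balmer, \emph{Triangular Witt groups. Part I: The 12-term localization exact sequence}, $K$-Theory \textbf{19} (2000), 311--363.

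\bibitem{Bal05}
P.~Balmer, \emph{Products of degenerate quadratic forms}, Compos. Math. \textbf{141} (2005), 1374--1404.

\bibitem{BC09}
P.~Balmer and B.~Calm\`es, \emph{Geometric description of the connecting homomorphism for Witt groups}, Doc. Math. \textbf{14} (2009), 525--550; arXiv:0807.3283.

\bibitem{BC12}
P.~Balmer and B.~Calm\`es, \emph{Witt groups of Grassmann varieties}, J. Algebraic Geom. \textbf{21} (2012), 601--642.

\bibitem{Cal}
D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, arXiv:1306.3235.

\bibitem{CH09}
B.~Calm\`es and J.~Hornbostel, \emph{Tensor-triangulated categories and dualities}, Theory Appl. Categ. \textbf{22} (2009), no.~6; arXiv:0806.0569.

\bibitem{CH11}
B.~Calm\`es and J.~Hornbostel, \emph{Push-forwards for Witt groups of schemes}, Comment. Math. Helv. \textbf{86} (2011), 437--468; arXiv:0806.0571.

\bibitem{Gil03}
S.~Gille, \emph{Homotopy invariance of coherent Witt groups}, Math. Z. \textbf{244} (2003), 211--233.

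\bibitem{RD}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol.~20, Springer, 1966.

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math., vol.~52, Springer, 1977.

\bibitem{HX}
T.~Huang and H.~Xie, \emph{The connecting homomorphism for Hermitian $K$-theory: projective bundles and Grassmannians}, arXiv:2311.02318.

\bibitem{HMX}
T.~Hudson, A.~Martirosian and H.~Xie, \emph{Witt groups of spinor varieties}, arXiv:2103.02963.

\bibitem{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem{Nee}
A.~Neeman, \emph{Derived categories and Grothendieck duality}, Triangulated categories, London Math. Soc. Lecture Note Ser., vol.~375, Cambridge Univ. Press, 2010, pp.~290--350.

\bibitem{Ran}
A.~Ranicki, \emph{Algebraic Poincar\'e cobordism}, arXiv:math/0008228.

\end{thebibliography}
\end{document}
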